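\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}{Example}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intset}{int}
\DeclareMathOperator*{\Esup}{ess\,sup}
\DeclareMathOperator*{\Einf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Absolutely Continuous Invariant Measures and the Decay of Jacobians near Indifferent Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct absolutely continuous invariant measures for piecewise smooth, non-Markov maps of $\R^m$ that expand uniformly except near an indifferent fixed point. In place of a distortion hypothesis, it is enough that the Jacobians of the backward iterates towards that point be $O(n^{-1-\delta})$ for some $\delta>0$. Our theorem contains that of Hu and Vaienti, removes one of its two distortion hypotheses near the fixed point and weakens the other. The exponent is sharp: with Jacobians $O(n^{-1})$ the map can be totally dissipative.
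\end{abstract}

\section{Introduction}

For interval maps with an indifferent fixed point and the usual regularity, absolutely continuous invariant measures were studied by Thaler \cite{Th} in the Markov case and by Zweim\"uller \cite{Z} in general. In higher dimensions Yuri \cite{Y} treated maps with a Markov-like structure and controlled distortion. Without such a structure there are two difficulties. The discontinuities must be controlled, which Saussol \cite{S} did for uniformly expanding maps. Also, if $F$ is the inverse branch at the fixed point, the Jacobians $J_n=|\det DF^n|$ can have unbounded distortion, even when $F$ is analytic.

Hu and Vaienti \cite{HV} proved an existence theorem that allows both. They impose two conditions on $J_n$. First, the iterates whose distortion on an $\e$-ball is not small must have total Jacobian $O(\e^{m+\alpha})$. Second, a neighborhood of the boundary of a fundamental domain must split into cells on which the distortion is bounded. They regard these conditions as unavoidable for their method. To our knowledge theirs is still the most general existence theorem for such maps, and the work on decay of correlations in \cite{HV2,BMT} builds on it. The inducing schemes of Eslami \cite{E} assume bounded distortion. Eslami, Melbourne and Vaienti \cite{EMV} obtain sharp statistical results for a particular family with a neutral circle.

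We show that the second condition is unnecessary, and that in the first the exponent $m+\alpha$ can be replaced by any positive number (Theorems A and B). In particular the bound
\[
J_n=O(n^{-1-\delta})\quad\text{near a fundamental domain, for some }\delta>0,
\]
is sufficient, with no further assumption on distortion. This bound holds for all the model fixed points of \cite{HV}, without the cone conditions and exponent restrictions used there. Theorem C shows that $\delta=0$ is not sufficient.

The proof has two steps. We first induce with a Lipschitz cutoff instead of a first return, so that inducing creates no new discontinuities. Operators of this form go back to Neveu \cite{N} in the theory of Markov chains, and Baladi and Smania \cite{BS} used smooth cutoffs in towers for unimodal maps. On the quasi-H\"older spaces of Keller \cite{K} and Saussol \cite{S}, the induced operator satisfies a Lasota--Yorke inequality whose weak norm is the $L^\infty$ norm. This does not give compactness. The second and main step replaces $L^\infty$ by $L^1$. We approximate the operator from below by operators that have no distortion at scale $\e$, estimate these by Saussol's averaging argument, and compare the iterates over times of order $|\log\e|$. Comparisons over logarithmic times are familiar from \cite{KL}. Here positivity first excludes exponential growth in $L^\infty$, after which any power of $\e$ is a small enough error.

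Section 2 states the results and Section 3 gives examples. Theorem B is proved in Section 4, Theorem A in Sections 5 and 6, and Theorem C in Section 7.

\section{Assumptions and statements of results}

Let $M\subset\R^m$ be compact with $M=\overline{\intset M}$, and let $\nu$ be Lebesgue measure on $\R^m$. We write $B_\e(\cdot)$ for the open $\e$-neighborhood of a point or a set, and
\[
\osc(f,B)=\Esup_{(y,z)\in B\times B}|f(y)-f(z)|.
\]
The letters $c,C$ denote positive constants that may change from line to line. Let $T:M\to M$.

\begin{Assumption}[Piecewise smoothness]
There are $\alpha\in(0,1)$ and disjoint open sets $U_1,\dots,U_K$ with $M=\bigcup_j\overline U_j$, such that each $T|_{U_j}$ extends to a $C^{1+\alpha}$ diffeomorphism from a neighborhood of $\overline U_j$ onto an open subset of $\R^m$. We call its inverse $F_j$.
\end{Assumption}

\begin{Assumption}[Neutral set]
There is a nonempty open set $R$ with $\overline R\subset\bigcup_jU_j$ and $\overline R\subset TR$, such that $T$ is injective on $\overline R$ and the set
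$\Lambda=\{x: T^nx\in\overline R\ \text{for all }n\ge0\}$ has measure zero.
\end{Assumption}

The main case is $\Lambda=\{p\}$, an indifferent fixed point. Fix an open set $V\supset\overline R$ on which $T$ is injective, with $\overline V\subset TR\cap\bigcup_jU_j$. Put
\[
F=(T|_V)^{-1}:TV\to V,\qquad J_n=|\det DF^n|,\qquad R_0=T\overline R\setminus R.
\]
Then $F^2(TV)\subset R$, the sets $F^n\overline R$ decrease to $\Lambda\subset R$, and $R_0$ is a compact fundamental domain.

\begin{Assumption}[Expanding rates]
There is $s\in(0,1)$ such that:
\begin{enumerate}
\item[\rm(a)] $\|DT(x)^{-1}\|\le1$ on $R$, and $\|DT(x)^{-1}\|\le s$ on $\bigcup_jU_j\setminus R$;
\item[\rm(b)] for some $\beta\in(0,1]$ and $\lambda,\e_0>0$ with $s^\beta+\lambda<1$, and for all $x\in\R^m$ and $0<t\le\e\le\e_0$,
\[
\sum_{j=1}^K\frac{\nu\bigl(F_jB_t(\partial TU_j)\cap B_{(1-s)\e}(x)\bigr)}{\nu\bigl(B_{(1-s)\e}(x)\bigr)}\le\lambda\Bigl(\frac t\e\Bigr)^\beta .
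\]
\end{enumerate}
\end{Assumption}

Part (b) is Saussol's condition on the discontinuities. It implies $\nu(B_t(\partial TU_j))\le Ct^\beta$ and $\nu(\partial U_j)=0$. By (a), all the maps $F^n$ are $1$-Lipschitz on every ball in $TV$ of radius less than $d(\overline V,\partial TV)$.

\begin{Assumption}[Jacobians]
There are an open neighborhood $W$ of $R_0$ and $\delta>0$ such that, for all small $\e$,
\[
\sup_{x\in W}\ \sum_{n=1}^\infty\osc\bigl(J_n,B_\e(x)\bigr)\le C\e^\delta .
\]
\end{Assumption}

We always take $W$ with compact closure in $TV\setminus\Lambda$. Assumption 4 bounds differences of Jacobians and places no bound on their ratios.

\begin{TheoremA}
Suppose that $T$ satisfies Assumptions 1--4. Then $T$ has absolutely continuous $\sigma$-finite invariant measures $\mu_1,\dots,\mu_r$, $1\le r<\infty$, which are conservative, ergodic and mutually singular, and have the following properties.
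\begin{enumerate}
\item[\rm(a)] The density $h_i$ of $\mu_i$ is bounded on every compact subset of $M\setminus\Lambda$.
\item[\rm(b)] Lebesgue almost every orbit enters one of the sets $\{h_i>0\}$. Every absolutely continuous $\sigma$-finite invariant measure that is finite on $M\setminus R$ is a linear combination of the $\mu_i$.
\item[\rm(c)] If $\sum_n\nu(F^nR)<\infty$, every $\mu_i$ is finite.
\item[\rm(d)] Suppose that for every ball $B\subset M$ there is $N$ with $T^NB=M$ modulo a null set. Then $r=1$, the density $h_1$ is bounded away from zero, and $\mu_1$ is finite if and only if $\sum_n\nu(F^nR)<\infty$.
\end{enumerate}
\end{TheoremA}

The next theorem gives ways to check Assumption 4.

\begin{TheoremB}
Suppose that $T$ satisfies Assumptions 1--3. Each of the following five conditions implies Assumption 4.
\begin{enumerate}
\item[\rm I)] For some neighborhood $W'$ of $R_0$ and some $\delta>0$:
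\begin{enumerate}
\item[\rm i)] $\sup_{W'}J_n=O(n^{-1-\delta})$; or
\item[\rm ii)] for every small $\e$ there is $N(\e)\le\infty$ such that, for all $x,y\in W'$ with $|x-y|<\e$,
\[
\frac{J_n(y)}{J_n(x)}\le1+C\e^\delta\quad(n<N(\e)),\qquad
\sum_{n\ge N(\e)}\sup_{B_\e(x)}J_n\le C\e^\delta .
\]
\end{enumerate}
\item[\rm II)] $\Lambda=\{0\}$, and:
\begin{enumerate}
\item[\rm i)] $|\det DT(0)|>1$; or
\item[\rm ii)] for some $\gamma>0$, in a punctured neighborhood of $0$ the map $F$ is $C^2$ and satisfies
\begin{align}
|Fx|&\le|x|(1-c|x|^\gamma),\label{order}\\
\|D^2F(x)\|&\le C|x|^{\gamma-1};\label{second}
\end{align}
or
\item[\rm iii)] near $0$, $T$ is $C^2$, $DT$ is symmetric and positive definite, and \eqref{order} holds for some $\gamma>0$.
\end{enumerate}
\end{enumerate}
\end{TheoremB}

\begin{Remark}
We compare with \cite{HV}, in the numbering of its arXiv version. We read its hypotheses as its proof, which relies on \cite{S}, uses them: the extended branches are invertible, and the balls in its Assumption 3(b) may have any center in $\R^m$.

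Its Assumptions 1, 2(a), 3(a) and 3(b) then give our Assumptions 1--3, with $\Lambda=\{p\}$, $\beta=\alpha$, and half of its $\lambda$. Its Assumption 4(b) is a special case of I.ii) in which the tail is bounded by a small multiple of $\e^{m+\alpha}$. So Theorem A contains Theorem A of \cite{HV}, and Assumptions 2(b), 3(c) and 4(c) of that paper can be deleted.

The bounds \eqref{order} and \eqref{second} are among the model inequalities of \cite[Theorem B]{HV}. That theorem also requires a relation between several exponents, and either an invariant order or two invariant cone fields.
\end{Remark}

Condition I.i) cannot be extended to $\delta=0$.

\begin{TheoremC}
For every $\gamma>0$ there is a map $T$ of a compact interval $M$, with finitely many increasing full branches, that satisfies Assumptions 1--3 with $\Lambda=\{0\}$ and has the following properties.
\begin{enumerate}
\item[\rm(a)] $c|x|^\gamma\le T'(x)-1\le C|x|^\gamma$ near $0$.
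\item[\rm(b)] $J_n=O(n^{-1})$ uniformly on compact subsets of $M\setminus\{0\}$.
\item[\rm(c)] Lebesgue almost every orbit converges to a fixed countable compact set. No nonzero absolutely continuous $\sigma$-finite invariant measure is finite on $M\setminus R$.
\end{enumerate}
\end{TheoremC}

\begin{Remark}
In these examples $\nu(F^nR)$ is of order $n^{-1/\gamma}$. Hence no polynomial bound on $\nu(F^nR)$ can replace Assumption 4. Uniformly expanding maps without an absolutely continuous invariant probability were constructed by G\'ora and Schmitt \cite{GS}, with $C^1$ branches, and by Gunawan \cite{G}, with infinitely many branches and a wild attractor. Our examples have finitely many $C^{1+\alpha}$ branches.
\end{Remark}

\begin{Remark}
We do not decide the rates between $n^{-1}$ and $n^{-1-\delta}$, nor whether every analytic germ allowed by Assumptions 2 and 3 satisfies Assumption 4. The maps of \cite{EMV} are not injective on their neutral set and are not covered.
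\end{Remark}

\section{Examples}

We first check that the germs below occur in global maps.

\begin{Example}\label{glue}
Let $F_0$ be a $C^{1+\alpha}$ local diffeomorphism fixing $0\in\R^2$, with $\|DF_0(x)\|<1$ for $x\ne0$. Let $M=[-a,a]^2$ with $a$ small, and fix $0<r_1<a$ and a small $s$. Choose a smooth concave function $\zeta$ with $\zeta'>0$, $\zeta(r)=r$ near $0$ and $\zeta(r_1)\le sr_1$. Put
\[
F(x)=F_0\bigl(\zeta(|x|)x/|x|\bigr),\qquad U_1=F(\intset M),\qquad R=FB_{r_1}(0),
\]
and let $T=F^{-1}$ on $U_1$. Cut $M\setminus\overline U_1$ by a fine square grid, and map each piece into $M$ by any similarity of ratio at least $1/s$.

Assumptions 1, 2 and 3(a) hold with $\Lambda=\{0\}$. We have $F_jB_t(\partial TU_j)\subset B_{st}(\partial U_j)$, and a sufficiently small ball is close to at most five pieces and four $C^1$ boundary arcs. So Assumption 3(b) holds with $\beta=1$ and $\lambda$ an absolute constant times $s$. In general $T$ is not Markov.
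\end{Example}

The next germ is covered by Theorem A but not by \cite{HV}, which studies the same formula with exponent $2$ in place of $4$.

\begin{Example}
Construct $T$ as in Example \ref{glue} so that, for $z=(x,y)$ near $0$,
\[
T(z)=\bigl(x(1+|z|^2),\ y(1+|z|^2)^4\bigr).
\]
Up to $O(|z|^4)$, the symmetric part of $DT-I$ has diagonal entries $3x^2+y^2$ and $4x^2+12y^2$ and determinant $12x^4+15x^2y^2+12y^4$. Thus $\|DF_0(z)\|<1$ for small $z\ne0$. Condition II.ii) holds with $\gamma=2$, and it still holds if the germ is composed with any rotation.

We show that Assumption 4(b) of \cite{HV} fails for $T$, for every choice of $R$ and $\alpha$. It would give I.ii) with a tail $O(\e^2)$. Let $\Gamma$ be a segment of the $y$-axis in $\intset W'$, away from $0$. On this invariant axis $|F^nz|^2\sim1/(8n)$ and $\det DT=1+13y^2+O(y^4)$. So $J_n=n^{-13/8+o(1)}$ on $\Gamma$, and the tail bound forces $N(\e)\ge\e^{-16/5+o(1)}$.

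Take $n=\lfloor\e^{-3}\rfloor$. Then $2n<N(\e)$ for small $\e$, and the distortion bound gives
\[
\sum_{i=n}^{2n}\nu\bigl(F^iB_\e(\Gamma)\bigr)\ge\e\,n^{-5/8+o(1)}=n^{-23/24+o(1)}.
\]
These sets lie in a disc of radius $O(n^{-1/2})$ and have bounded overlap, by Lemma \ref{overlap} below. The sum is therefore $O(n^{-1})$, a contradiction.
\end{Example}

\begin{Example}
Let $Tx=x+\nabla\Psi(x)$ near $0$, where $\Psi$ is any convex real analytic function with an isolated critical point at $0$. For instance, $T(x,y)=(x+x^3,y+y^{99})$. By the \L ojasiewicz inequality, $|Tx|^2-|x|^2\ge|\nabla\Psi(x)|^2\ge c|x|^k$ for some $k>2$. So \eqref{order} holds and II.iii) applies, although the order of tangency depends on the direction.
\end{Example}

\section{Proof of Theorem B}

\begin{Lemma}\label{overlap}
If $E\subset TV\setminus\Lambda$ is compact, the sets $F^nE$, $n\ge0$, have bounded overlap. In particular $\sum_n\int_EJ_n\,d\nu<\infty$.
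\end{Lemma}

\begin{proof}
We have $F^nE\subset F^{n-2}\overline R$, and these sets decrease to $\Lambda$. So $F^nE\cap E=\emptyset$ for $n\ge n_0$. Since $F$ is injective, $F^iE\cap F^jE=\emptyset$ whenever $|i-j|\ge n_0$.
\end{proof}

\subsection*{Part I)}

Choose an open $W\supset R_0$ with compact closure in $\intset W'\cap TV\setminus\Lambda$.

Assume ii), and fix one small $\e$. For $x\in W$, the sum $\sum_{n<N(\e)}J_n(x)$ is at most a constant times the average of $\sum_nJ_n$ over $B_\e(x)$. By Lemma \ref{overlap} and the tail bound, $\sum_nJ_n$ is bounded on $W$. Now let $\e$ be any small number. For $n<N(\e)$ we have $\osc(J_n,B_\e(x))\le2C\e^\delta J_n(x)$. For the other $n$ we bound the oscillation by the supremum. Summing over $n$ gives Assumption 4.

Assume i). The function $\log J_1$ is $\alpha$-H\"older and $F^k$ does not expand small balls. Hence $J_n(y)/J_n(x)\le\exp(Cn\e^\alpha)$ if $|x-y|<\e$. With $N(\e)=\lceil\e^{-\alpha/2}\rceil$, condition ii) holds on a smaller neighborhood, with exponent $\min\{\alpha,\alpha\delta\}/2$. \qed

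\subsection*{Part II)}

We verify I.i). Let $x$ range over a compact neighborhood of $R_0$ in $TV\setminus\{0\}$, and put $x_n=F^nx$. Then $x_n\to0$ uniformly, and for each fixed $n$ the point $x_n$ stays away from $0$. All estimates below are uniform in $x$.

Let $Q=DF(0)$, so that $\|Q\|\le1$. If $|\det Q|<1$, then $J_n$ decays exponentially. This proves case i), and in the other two cases we may assume that $Q$ is orthogonal. By \eqref{order}, $|x_{n+1}|^{-\gamma}\ge|x_n|^{-\gamma}+c$ for large $n$. Hence $|x_n|\le Cn^{-1/\gamma}$.

\begin{Lemma}\label{chord}
For distinct $y,z$ near $0$,
\[
J_1(y)\le\frac{|Fz-Fy|}{|z-y|}\Bigl(1+2\sup_{v\in[y,z]}\|DF(v)-DF(y)\|\Bigr).
\]
\end{Lemma}

\begin{proof}
The singular values of $DF(y)$ are at most $1$, so their product is at most the smallest one. Thus $J_1(y)\le|DF(y)(z-y)|/|z-y|$. Now apply the mean value inequality, and use that $|Fz-Fy|\ge|z-y|/2$ near $0$.
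\end{proof}

\noindent{\bf Case ii).} Integrating \eqref{second} gives $|Fy-Qy|\le C|y|^{1+\gamma}$. Hence also $|x_n|\ge cn^{-1/\gamma}$.

Let $\ell$ be a large integer. The constants in this paragraph do not depend on $\ell$. The powers of $Q$ lie in a compact group, so the integers $q$ with $\|Q^q-I\|\le\ell^{-2}$ have bounded gaps. For $n\ge n_0(\ell)$ choose such a $q$ in $[n/\ell,2n/\ell]$, and put $w_k=x_{k+q}-x_k$. By \eqref{order},
\[
|w_n|\ge|x_n|-|x_{n+q}|\ge c\,q\,n^{-1-1/\gamma}\ge c\,\ell^{-1}n^{-1/\gamma}.
\]
For $n\le k\le\ell n$,
\[
|w_k|\le|(Q^q-I)x_k|+\sum_{i=k}^{k+q-1}|x_{i+1}-Qx_i|
\le C\Bigl(\frac1{\ell^2}+\frac qk\Bigr)k^{-1/\gamma}
\le C\frac n{\ell k}\,k^{-1/\gamma}.
\]
In particular $|w_k|\le|x_k|/2$ if $\ell$ is large. By \eqref{second}, $DF$ varies on $[x_k,x_{k+q}]$ by at most $C|x_k|^{\gamma-1}|w_k|\le Cn/k^2$. The sum of these bounds over $k\ge n$ is at most $C$. Since $w_{k+1}=Fx_{k+q}-Fx_k$, Lemma \ref{chord} gives
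\[
\frac{J_{\ell n}(x)}{J_n(x)}=\prod_{k=n}^{\ell n-1}J_1(x_k)\le C\frac{|w_{\ell n}|}{|w_n|}\le C\ell^{-1-1/\gamma}.
\]

Given $\delta<1/\gamma$, fix $\ell$ so large that the right side is at most $\ell^{-1-\delta}$. As $J_n$ is nonincreasing in $n$, we obtain $J_n=O(n^{-1-\delta})$.

\medskip\noindent{\bf Case iii).} Here $DT\ge I$ near $0$. So $Ty=y+\nabla\Psi(y)$ with $\Psi$ convex, $\Psi\ge0$ and $\Psi(0)=0$. From a fixed $n_1$ on, the numbers $a_n=|x_n-x_{n+1}|=|\nabla\Psi(x_{n+1})|$ are nonincreasing. Convexity gives
\[
\Psi(x_n)-\Psi(x_{n+1})\ge a_n^2,\qquad \Psi(x_{n+1})\le a_n|x_{n+1}|.
\]
Therefore $na_{2n}^2\le\Psi(x_{n+1})\le Ca_nn^{-1/\gamma}$. The numbers $b_n=n^{1+1/\gamma}a_n$ satisfy $b_{2n}^2\le Cb_n$, so they are bounded along $n=2^kn_1$. By monotonicity, $a_n=O(n^{-1-1/\gamma})$. Lemma \ref{chord}, with $y=x_k$ and $z=x_{k+1}$, now gives
\[
J_n(x)\le\frac{a_n}{a_{n_1}}\exp\Bigl(C\sum_{k\ge n_1}a_k\Bigr).
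\]
Since $a_{n_1}\ge c$ by \eqref{order}, this is $O(n^{-1-1/\gamma})$. \qed

\section{Proof of Theorem A}

Functions on subsets of $\R^m$ are extended by zero, and integrals are taken with respect to $\nu$. With $D_j=|\det DF_j|$, the Perron--Frobenius operator of $T$ is
\[
Pf=\sum_{j=1}^K\one_{TU_j}\,D_j\cdot f\circ F_j .
\]

Let $\chi(x)=\max\{0,1-d(x,R)/r_0\}$ and $\psi=1-\chi$. We take $r_0$ so small that $\supp\chi\subset V$ and that the compact set $E_0=T(\supp\chi)\setminus R$ lies in $W$. Put $\hat M=M\setminus\overline R$, which is the part of $M$ where $\psi>0$. Define
\[
Af=P(\chi f),\qquad Hf=\psi\sum_{n\ge0}A^nf,\qquad L=HP .
\]
The operator $L$ is our substitute for the transfer operator of the first return map.

Since $\chi\circ F^k=1$ on $TV$ for $k\ge2$, we have $A^nf=(\chi\circ F)\,J_n\cdot f\circ F^n$ for $n\ge1$. Thus
\begin{equation}\label{H}
Hf=\sum_{n\ge0}g_n\cdot f\circ F^n,\qquad g_0=\psi,\qquad g_n=\varphi J_n\quad(n\ge1).
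\end{equation}
Here $\varphi=\psi\cdot\chi\circ F$ is Lipschitz on $\R^m$ and supported in $E_0$.

For $f\ge0$ and $n\ge1$, the identity $\int A^{n+1}f=\int\chi A^nf$ and a change of variables give
\begin{equation}\label{mass}
\int_{F^nR}f\le\int A^{n+1}f\le\int_{F^{n-1}R}f .
\end{equation}
Also $\int\psi A^nf=\int A^nf-\int A^{n+1}f$. Since $\nu(\Lambda)=0$, summing over $n$ yields
\begin{equation}\label{Hint}
\int Hf=\int f .
\end{equation}
This holds first for integrable $f\ge0$, and then for all measurable $f\ge0$ by monotone convergence. So $L$ is a positive operator on $L^1(\hat M)$ that preserves integrals.

Put $\sigma=\min\{\alpha,\beta,\delta\}$.

\begin{Lemma}\label{weights}
We have $\sum_n\sup_EJ_n<\infty$ for every compact $E\subset W$. Moreover $\sum_n\sup g_n<\infty$, and for small $t$,
\[
\sum_{n\ge0}\osc\bigl(g_n,B_t(x)\bigr)\le Ct^\sigma\one_{B_1(M)}(x).
\]
\end{Lemma}

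\begin{proof}
On a small ball $B$ centered in $W$, we have $\sup_BJ_n\le\osc(J_n,B)+\nu(B)^{-1}\int_BJ_n$. This is summable by Assumption 4 and Lemma \ref{overlap}. A finite cover gives the first two claims. For the last, we need only consider $n\ge1$ and balls $B$ that meet $E_0$. For these, $\osc(g_n,B)\le\osc(\varphi,B)\sup_BJ_n+\osc(J_n,B)$.
\end{proof}

Let $\e_*\in(0,1)$ be the constant fixed at the start of Section 6, and set
\[
w_f(t)=\int_{\R^m}\osc\bigl(f,B_t(x)\bigr)\,d\nu(x),\qquad
|f|_\sigma=\sup_{0<t\le\e_*}t^{-\sigma}w_f(t).
\]
Let $V_\sigma$ be the space of $f\in L^1(\hat M)$ for which $\|f\|_\sigma=\|f\|_1+|f|_\sigma$ is finite. It is a Banach space, its closed unit ball is compact in $L^1$, and $\|f\|_\infty\le C\|f\|_\sigma$; see \cite[Theorem 1.13]{K} and \cite[Section 3]{S}. It is dense in $L^1(\hat M)$, because it contains the Lipschitz functions with compact support in $\intset\hat M$.

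In Proposition \ref{LY} we prove that, for some $\kappa<1$,
\begin{equation}\label{LYineq}
\|L^kf\|_\sigma\le C\kappa^k\|f\|_\sigma+C\|f\|_1\qquad(f\in V_\sigma,\ k\ge0).
\end{equation}
The theorem of Ionescu Tulcea and Marinescu \cite{ITM} therefore applies. It says that, on $V_\sigma$, the operator $L$ has finitely many eigenvalues of modulus one, all semisimple and of finite multiplicity, and that the rest of the spectrum lies in a smaller disc.

By density, for every $f\in L^1(\hat M)$ the averages $k^{-1}\sum_{i<k}L^if$ converge in $L^1$ to a fixed point $\Pi f\in V_\sigma$ with the same integral. The fixed points of $L$ in $L^1$ thus form a nonzero finite-dimensional subspace of $V_\sigma$. If $f$ is fixed, so is $|f|$, since $L|f|\ge|f|$ and the two sides have equal integrals. The real fixed points therefore form a vector lattice. It has a basis $f_1,\dots,f_r$ of probability densities with $f_if_j=0$ for $i\ne j$.

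\begin{proof}[Proof of Theorem A]
Put $h_i=\sum_{n\ge0}A^nPf_i$ and $d\mu_i=h_i\,d\nu$. Then $\psi h_i=Lf_i=f_i$, and so
\[
Ph_i=P(\psi h_i)+Ah_i=Pf_i+Ah_i=h_i .
\]

\emph{Boundedness.} Outside $T(\supp\chi)\subset R\cup E_0$ we have $h_i=Pf_i$, which is bounded. On $T(\supp\chi)$ we have $h_i\le\|Pf_i\|_\infty\sum_{n\ge0}J_n$. By Lemma \ref{weights}, this series is bounded on $E_0\supset R_0$. Let $E\subset M\setminus\Lambda$ be compact. Every $x\in E\cap R$ equals $F^kx'$ with $x'\in R_0$ and $k$ bounded in terms of $E$. Then $J_n(x)=J_{n+k}(x')/J_k(x')$, so the series is bounded on $E\cap R$ too. This proves (a). In particular $\mu_i$ is $\sigma$-finite and finite on $M\setminus R$.

\emph{Other invariant measures.} Let $h\ge0$ be finite almost everywhere, with $Ph=h$ and $\int\psi h<\infty$. Iterating $h=P(\psi h)+Ah$ gives
\[
h=\sum_{n\ge0}A^nP(\psi h)+h_\infty,\qquad h_\infty=\lim_nA^nh\ge0,\qquad Ah_\infty=h_\infty .
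\]
Hence $\psi h=L(\psi h)+\psi h_\infty$. Integrating shows that $\psi h_\infty=0$ and that $\psi h$ is fixed by $L$. Then $Hh_\infty=0$, so $h_\infty=0$ by \eqref{Hint}. Thus $h$ is a linear combination of the $h_i$, which is the second claim of (b).

\emph{Ergodic properties.} If $T^{-1}E=E$, apply the last result to $\one_Eh_i$. It shows that $\one_Ef_i$ is $0$ or $f_i$, and correspondingly $\one_Eh_i$ is $0$ or $h_i$. So $\mu_i$ is ergodic.

Almost every orbit enters $\hat M$, which has finite $\mu_i$-measure. Maharam's recurrence theorem \cite[Theorem 1.1.7]{A} states that a measure-preserving map with such a set is conservative.

The sets $S_i=\{h_i>0\}$ are forward invariant modulo null sets. For $i\ne j$ the set $S_i\cap S_j\cap\hat M$ is null. Since almost every orbit enters $\hat M$, the set $S_i\cap S_j$ is null as well.

Let $Z$ be the forward invariant set of points whose orbits never enter $\bigcup_iS_i$. If $\nu(Z)>0$, then $\nu(Z\cap\hat M)>0$. The operator $L$ preserves the functions that vanish off $Z$. So $\Pi\one_{Z\cap\hat M}$ is a nonzero combination of the $f_i$ that vanishes off $Z$, which is impossible. This completes (b).

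\emph{Total mass.} We have $\mu_i(M)=\sum_n\int A^nPf_i$. As $Pf_i$ is bounded, (c) follows from \eqref{mass}.

For (d), fix $i$. For small $t$,
\[
\int\Einf_{B_t(x)}f_i\,d\nu(x)\ge1-t^\sigma|f_i|_\sigma>0 .
\]
So $h_i\ge f_i\ge c\one_B$ for some ball $B\subset M\setminus R$. Choose $N$ with $T^NB=M$ modulo a null set. Then $P^N\one_B\ge c$ on $M$, and $h_i=P^Nh_i\ge c$. In particular $r=1$. Next,
\[
P^N\one_B=A^N\one_B+\sum_{j<N}A^jP\bigl(\psi P^{N-1-j}\one_B\bigr).
\]
The first term vanishes on $R$, and $\psi P^k\one_B\le C\psi h_1=Cf_1$ for every $k$. Hence $\sum_{j<N}A^jPf_1\ge c$ on $R$. By \eqref{mass},
\[
c\sum_{n\ge1}\nu(F^nR)\le\sum_{n\ge1}\sum_{j<N}\int A^{n+1+j}Pf_1\le N\mu_1(M).
\]
Together with (c), this proves (d).
\end{proof}

\section{A Lasota--Yorke type inequality}

Assumption 3 remains true if we replace $s$ by a slightly larger $s'$ and $\lambda$ by $\lambda(1-s)^m/(1-s')^m$. After doing so, we may assume that $\|DF_j\|\le s$ on a neighborhood of $\overline{T(U_j\setminus R)}$.

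Fix $c_0>0$ and a small $\e_*<\min\{1,\e_0\}$ such that, for $t\le\e_*$, Lemma \ref{weights} and the following two statements hold. If $g_n(x)>0$, then
\begin{equation}\label{ballH}
F^nB_t(x)\subset B_t(F^nx).
\end{equation}
If $B_t(x)$ meets $T(U_j\setminus R)$, then
\begin{equation}\label{ballP}
F_jB_t(x)\subset B_{st}(F_jx),\qquad |D_j(y)-D_j(x)|\le c_0t^\alpha D_j(x)\quad(y\in B_t(x)).
\end{equation}
If $f$ vanishes off $\hat M$ and $B_t(x)$ misses $T(U_j\setminus R)$, the $j$-th term of $Pf$ vanishes on $B_t(x)$. Both $P$ and $H$ are bounded on $L^\infty$, the latter by Lemma \ref{weights}.

We begin with an inequality whose weak norm is $\|\cdot\|_\infty$.

\begin{Lemma}\label{weakLY}
For $f\in V_\sigma$ we have $|Lf|_\sigma\le s^\sigma|f|_\sigma+C\|f\|_\infty$.
\end{Lemma}

\begin{proof}
Let $t\le\e_*$, and let $v$ be bounded and supported in $M$. In \eqref{H}, write $g_n(y)=g_n(x)+(g_n(y)-g_n(x))$ for $y\in B_t(x)$. By \eqref{ballH},
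\[
\osc\bigl(Hv,B_t(x)\bigr)\le H\bigl[\osc(v,B_t(\cdot))\bigr](x)+2\|v\|_\infty\sum_n\osc\bigl(g_n,B_t(x)\bigr).
\]
Integrating, and using \eqref{Hint} and Lemma \ref{weights}, we get
\[
w_{Hv}(t)\le w_v(t)+Ct^\sigma\|v\|_\infty .
\]

Now consider the $j$-th term of $Pf$. If $B_t(x)\subset TU_j$, then by \eqref{ballP} its oscillation on $B_t(x)$ is at most
\[
D_j(x)\osc\bigl(f,B_{st}(F_jx)\bigr)+Ct^\alpha\|f\|_\infty .
\]
Otherwise its oscillation is at most $2\|f\|_\infty$, and is zero unless $x\in B_t(\partial TU_j)$. This set has measure $O(t^\beta)$. Changing variables and summing over $j$ gives
\[
w_{Pf}(t)\le w_f(st)+Ct^\sigma\|f\|_\infty .
\]
Taking $v=Pf$ proves the lemma.
\end{proof}

Next we approximate $L$ from below. For $0<\e\le\e_*$ let
\[
g_{n,\e}(x)=\inf_{B_\e(x)}g_n,\qquad H_\e f=\sum_{n\ge0}g_{n,\e}\cdot f\circ F^n,\qquad L_\e=\frac{H_\e P}{1+c_0\e^\alpha}.
\]
Write $\|\cdot\|_\infty$ also for the operator norm on $L^\infty(\hat M)$. By Lemma \ref{weights},
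\begin{equation}\label{approx}
0\le L_\e\le L,\qquad\|L-L_\e\|_\infty\le C\e^\sigma .
\end{equation}

\begin{Lemma}\label{trunc}
There are $\eta<1$ and $C$, independent of $\e$ and $k$, such that
\begin{align}
\|L_\e^k\|_\infty&\le C\e^{-m},\label{trunc1}\\
\|L_\e^kf\|_\infty&\le C\e^{-m}\bigl(\|f\|_1+\eta^k|f|_\sigma\bigr)\qquad(f\in V_\sigma).\label{trunc2}
\end{align}
\end{Lemma}

\begin{proof}
Replacing $f$ by $|f|$, we may assume that $f\ge0$. Put
\[
f^t(x)=\Esup_{B_t(x)}f,\qquad u_f(t)=\int f^t .
\]
For almost every $y$ we have $f(y)\le f^\e(x)$ for all $x\in B_\e(y)$. Hence
\begin{equation}\label{supbound}
\|f\|_\infty\le C\e^{-m}u_f(\e).
\end{equation}

Let $t\le\e$. If $y\in B_t(x)$, then $g_{n,\e}(y)\le g_n(x)$. Together with \eqref{ballH}, this gives $(H_\e v)^t\le H(v^t)$ for $v\ge0$. By \eqref{Hint},
\begin{equation}\label{uH}
u_{H_\e v}(t)\le u_v(t).
\end{equation}
By \eqref{ballP},
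\[
(Pf)^t\le(1+c_0t^\alpha)\sum_j\bigl(\one_{TU_j}+\one_{B_t(\partial TU_j)}\bigr)D_j\cdot f^{st}\circ F_j .
\]
Let $N_t=\sum_j\one_{F_jB_t(\partial TU_j)}$. Integration gives
\begin{equation}\label{uP}
u_{Pf}(t)\le(1+c_0t^\alpha)\Bigl(u_f(st)+\int N_tf^{st}\Bigr).
\end{equation}

We bound the last integral by averaging, as in \cite{S}. If $|z-y|<(1-s)\e$, then $B_{st}(y)\subset B_\e(z)$, so $f^{st}(y)\le f^\e(z)$. Average over $z$ and apply Fubini's theorem and Assumption 3(b):
\[
\int N_tf^{st}\le\int f^\e(z)\,\frac{\int_{B_{(1-s)\e}(z)}N_t}{\nu(B_{(1-s)\e}(z))}\,d\nu(z)\le\lambda\Bigl(\frac t\e\Bigr)^\beta u_f(\e).
\]
Combining this with \eqref{uH} and \eqref{uP}, we obtain
\begin{equation}\label{rec}
u_{L_\e f}(t)\le u_f(st)+\lambda(t/\e)^\beta u_f(\e)\qquad(0<t\le\e).
\end{equation}

Choose $\eta$ with $\max\{s^\sigma,s^\beta+\lambda\}<\eta<1$, and let $\Theta=\lambda/(\eta-s^\beta-\lambda)$. Then $\Theta s^\beta+\lambda(1+\Theta)=\eta\Theta$. Write $\tau=t/\e$, and suppose that $u_f(t)\le a+b\tau^\sigma$ for all $t\le\e$. Induction on $k$, using \eqref{rec}, gives
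\[
u_{L_\e^kf}(t)\le a(1+\Theta\tau^\beta)+b\eta^k(\tau^\sigma+\Theta\tau^\beta)\qquad(0<t\le\e).
\]
By \eqref{supbound}, $\|L_\e^kf\|_\infty\le C\e^{-m}(a+b\eta^k)$.

For \eqref{trunc1}, take $a=\nu(B_1(M))\|f\|_\infty$ and $b=0$. For \eqref{trunc2}, take $a=\|f\|_1$ and $b=|f|_\sigma$, which is allowed because $u_f(t)\le\|f\|_1+w_f(t)$ and $t\le\tau$.
\end{proof}

\begin{Proposition}\label{LY}
Under Assumptions 1--4, inequality \eqref{LYineq} holds for some $\kappa<1$.
\end{Proposition}

\begin{proof}
Let $\varrho$ be the larger of $1$ and the spectral radius of $L$ on $L^\infty(\hat M)$. By positivity, for every $\theta>0$ there is $C_\theta$, independent of $\e$, such that
\[
\|L_\e^j\|_\infty\le\|L^j\|_\infty\le C_\theta(\varrho e^\theta)^j .
\]
The identity $L^k-L_\e^k=\sum_{j<k}L_\e^j(L-L_\e)L^{k-1-j}$ and \eqref{approx} give
\[
\|L^k-L_\e^k\|_\infty\le CC_\theta^2\,k\,\e^\sigma(\varrho e^\theta)^k .
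\]
Given $a>0$, take $\e=\e_k=\e_*e^{-ak}$ and $\theta=\sigma a/4$. Then
\begin{equation}\label{compare}
\|L^k-L_{\e_k}^k\|_\infty\le C_a\,e^{-\sigma ak/2}\varrho^k .
\end{equation}

We claim that $\varrho=1$. Otherwise $\varrho$ is the spectral radius, and \eqref{trunc1} and \eqref{compare} imply
\[
\varrho^k\le\|L^k\|_\infty\le Ce^{mak}+C_a\,e^{-\sigma ak/2}\varrho^k .
\]
If $a$ is so small that $e^{ma}<\varrho$, this is false for large $k$. The claim follows.

Now fix $a>0$ with $e^{ma}\eta<1$. By \eqref{trunc2} and \eqref{compare}, there is $\kappa_1<1$ such that
\[
\|L^kf\|_\infty\le C\kappa_1^k\|f\|_\sigma+Ce^{mak}\|f\|_1\qquad(k\ge0).
\]
Iterating Lemma \ref{weakLY} gives
\[
|L^kf|_\sigma\le s^{\sigma k}|f|_\sigma+C\sum_{j<k}s^{\sigma(k-1-j)}\|L^jf\|_\infty
\le C\kappa_2^k\|f\|_\sigma+Ce^{mak}\|f\|_1
\]
for some $\kappa_2<1$. So for one large $k_0$ we have $\|L^{k_0}f\|_\sigma\le\frac12\|f\|_\sigma+C\|f\|_1$. Since $L$ is bounded on $V_\sigma$ and does not increase the $L^1$ norm, iterating this inequality gives \eqref{LYineq}.
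\end{proof}

\section{Proof of Theorem C}

We choose the neutral branch so that long excursions leave near two points $\pm q$, which the other branches send back to $0$. We then exhibit a function $h$ with $Ph\le h-\frac12x^{-2}$.

\medskip\noindent{\bf The neutral branch.}
Let $b=1/\gamma$ and $s=1/5$. Fix a smooth nonincreasing function $\omega:[-1,\infty)\to[1,\infty)$ with $\omega(t+1)\le s\,\omega(t)$ for $t\le3$ and $\omega(t)=1$ for $t\ge5$. For a large integer $N$, to be chosen below, put
\[
\rho(t)=\frac{\omega(t)}{(t+N)\bigl(1+(t+N)^{2b}\cos^2\pi t\bigr)^2},\qquad X(t)=\int_t^\infty\rho .
\]
Since $\int_\R(1+u^2)^{-2}du=\pi/2$, we have $\int_n^{n+1}\rho\sim\frac12n^{-1-b}$. Hence
\begin{equation}\label{X}
X(t)\sim t^{-b}/(2b)\qquad(t\to\infty).
\end{equation}
Let $M=[-X(0),X(0)]$, and define $F(0)=0$ and $F(\pm X(t))=\pm X(t+1)$. Put $U_1=(-X(1),X(1))$, $R=(-X(3),X(3))$, and $T=F^{-1}$ on $U_1$. Then $\Lambda=\{0\}$ and
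\[
J_n(\pm X(t))=\rho(t+n)/\rho(t).
\]
This proves (b).

The derivative $F'(X(t))=\rho(t+1)/\rho(t)$ is less than $1$, and is at most $s$ for $t\le3$. For $t\ge5$ it lies between $z^{1+4b}$ and $z$, where $z=(t+N)/(t+N+1)$. With \eqref{X}, this proves (a).

For large $t$ we have $|\rho'/\rho|\le Ct^b$ and $1/\rho\le Ct^{1+4b}$. Therefore $|F''(x)|\le C|x|^{-5-\gamma}$. For small $0<x<y$, estimate $|F'(x)-F'(y)|$ by this bound if $y-x\le y^{6+\gamma}$, and by (a) otherwise. This shows that $F$ is $C^{1+\alpha}$ with $\alpha=\min\{1,\gamma\}/(6+\gamma)$.

\medskip\noindent{\bf The function $h$.}
Let $q=X(1/2)$ and $\Omega=\{0\}\cup\{\pm F^nq:n\ge0\}$. This set is countable and compact. Define the even function
\[
h(y)=\sum_{n\ge0}J_n(y)\,|F^ny|^{-2},\qquad\text{so that}\qquad
h(X(t))=\frac1{\rho(t)}\sum_{n\ge0}\frac{\rho(t+n)}{X(t+n)^2}.
\]
Uniformly for bounded $t$, the $n$-th term of the last sum is asymptotic to
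\[
4b^2n^{2b-1}\bigl(1+n^{2b}\cos^2\pi t\bigr)^{-2}.
\]
So $h$ is finite and continuous on $M\setminus\Omega$. As $t\to1/2$, Riemann sums in the variable $u=n|\cos\pi t|^{1/b}$ give
\[
\cos^2\pi t\,\sum_{n\ge0}\frac{\rho(t+n)}{X(t+n)^2}\longrightarrow4b^2\int_0^\infty\frac{u^{2b-1}\,du}{(1+u^{2b})^2}=2b .
\]
Since $|X(t)-q|\sim\rho(1/2)|t-1/2|$, it follows that
\[
\lim_{y\to q}(y-q)^2h(y)=\theta:=\frac{2b\,\rho(1/2)}{\pi^2}=\frac{2b\,\omega(1/2)}{\pi^2(N+1/2)} .
\]
Fix $N$ so that $\theta\le s/200$. On $Y=[X(1),X(0)]$ we then have, for some $C_0$,
\begin{equation}\label{hY}
h(y)\le2\theta(y-q)^{-2}+C_0 .
\end{equation}

\medskip\noindent{\bf The other branches.}
Let $\xi>0$ be small, and put $\ell=2s\xi\arctan(X(0)/\xi)\ge s\xi$. Divide $Y$ into one interval of length $\ell$ centered at $q$ and $O(1/\xi)$ intervals with lengths in $[\ell/2,\ell]$. Divide $-Y$ symmetrically. The interiors of these intervals are $U_2,\dots,U_K$.

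If $c_j$ is the center of $U_j$, define the inverse branch $F_j:M\to\overline U_j$ by
\[
F_j(x)=c_j+s_j\,\xi\arctan(x/\xi),\qquad s_j=s|U_j|/\ell\le s .
\]
Assumptions 1, 2 and 3(a) hold. The set $F_jB_t(\partial TU_j)$ consists of two intervals of length at most $2st$ around the endpoints of $U_j$. For small $\e$, the set $B_{(1-s)\e}(x)$ meets at most two such intervals in all. So Assumption 3(b) holds with $\beta=1$ and $\lambda=2s/(1-s)=1/2$.

We now estimate $\sum_{j\ge2}F_j'(x)h(F_jx)$. Note that $F_j'(x)\le s\xi^2x^{-2}$. The $i$-th interval on either side of the central one is at distance at least $i\ell/2$ from $q$, and likewise for $-q$. By \eqref{hY}, the noncentral intervals contribute at most
\[
\frac{s\xi^2}{x^2}\Bigl(4\sum_{i\ge1}\frac{8\theta}{i^2\ell^2}+\frac C\xi\Bigr)\le\Bigl(\frac{53\theta}s+C\xi\Bigr)x^{-2}.
\]
For the two central intervals we use $(1+z^2)\arctan^2z\ge z^2$ with $z=x/\xi$. Each contributes at most
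\[
\frac s{1+z^2}\Bigl(\frac{2\theta}{s^2\xi^2\arctan^2z}+C_0\Bigr)\le\Bigl(\frac{2\theta}s+C\xi^2\Bigr)x^{-2}.
\]
Since $57\theta/s<1/2$, we can fix $\xi$ so small that the total is at most $\frac12x^{-2}$.

\medskip\noindent{\bf Conclusion.}
The neutral branch contributes $F'(x)h(Fx)=h(x)-x^{-2}$ to $Ph(x)$. Hence
\[
Ph\le h-\tfrac12x^{-2}\le h-c\,\one_M .
\]
Iterating gives $\sum_nP^n\one_M\le Ch$ almost everywhere. If $E\subset M\setminus\Omega$ is compact, then
\[
\sum_n\nu(T^{-n}E)=\int_E\sum_nP^n\one_M\le C\int_Eh<\infty .
\]
By the Borel--Cantelli lemma, almost every orbit visits $E$ only finitely often. So almost every orbit converges to $\Omega$.

Finally, let $\mu$ be an absolutely continuous $\sigma$-finite invariant measure that is finite on $M\setminus R$. It is conservative by Maharam's theorem, so $\mu$-almost every point of $E$ returns to $E$ infinitely often. Thus $\mu(E)=0$ for every compact $E\subset M\setminus\Omega$, and $\mu=0$. This proves (c). \qed

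\end{document}
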